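\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Kel}{\mathrm{K}}
\newcommand{\vU}{\vec{\Upsilon}}

\begin{document}

\title[Excited multi-solitons without modulation]{Excited multi-solitons for the focusing 4D cubic wave equation without modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the focusing cubic wave equation in four space dimensions, Yuan constructed solutions that converge to a sum of any number of Lorentz boosts of a suitable excited state, with distinct collinear speeds. We give a short proof of this theorem, with convergence at the rate $t^{-2}$ in $H^1\times L^2$.

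The obstacle in the problem is the slow decay of the kernel of the linearized operator. We introduce no parameter and no orthogonality condition for this kernel. It is controlled instead by a transport estimate for the $L^2$ norm of the remainder, together with a Hardy inequality that gains a logarithm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
We study the energy-critical wave equation
\begin{equation}\label{eq:wave}
\partial_t^2u-\Delta u-u^3=0,\qquad (t,x)\in\RR\times\RR^4,
\end{equation}
in the energy space $\cH=\dot H^1\times L^2$. Let $\Sigma$ be the set of non-zero $q\in\dot H^1$ with $-\Delta q=q^3$. Apart from the ground state $W=(1+|x|^2/8)^{-1}$ and its images under sign change, dilation and translation, the elements of $\Sigma$ are called \emph{excited states}. In particular, every sign-changing element is one. Following Duyckaerts--Kenig--Merle \cite{DKM}, a state $q\in\Sigma$ is \emph{non-degenerate} if the kernel of $-\Delta-3q^2$ in $\dot H^1$ is spanned by the functions
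\begin{equation}\label{eq:gen}
q+x\cdot\nabla q,\quad \partial_iq,\quad x_i\partial_jq-x_j\partial_iq,\quad |x|^2\partial_iq-2x_i(q+x\cdot\nabla q),
\end{equation}
where $1\le i,j\le4$. We write $x=(x_1,\bar x)\in\RR\times\RR^3$, and we prove the following theorem of Yuan \cite[Theorem 1.1]{Y4}.

\begin{theorem}[Excited multi-solitons]\label{th:main}
There is a non-degenerate excited state $Q$ with the following property. Given $N\ge2$, signs $\tau_1,\dots,\tau_N\in\{\pm1\}$ and speeds $-1<\ell_1<\dots<\ell_N<1$, set
\[
R=\sum_{n=1}^NQ_n,\qquad Q_n(t,x)=\tau_nQ\bigg(\frac{x_1-\ell_nt}{\sqrt{1-\ell_n^2}},\bar x\bigg).
\]
Then \eqref{eq:wave} has a solution $u$ in the energy space, defined on some interval $[T_0,\infty)$, such that
\begin{equation}\label{eq:main}
\|u(t)-R(t)\|_{H^1}+\|\partial_tu(t)-\partial_tR(t)\|_{L^2}\le Ct^{-2}\qquad\text{for all }t\ge T_0.
\end{equation}
\end{theorem}

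Since $\partial_tQ_n=-\ell_n\partial_1Q_n$, estimate \eqref{eq:main} contains the two limits stated in \cite{Y4}. The $L^2$ bound on $u-R$ is an addition.

\begin{remark}[Method]
The proof in \cite{Y4} splits $v=u-R$ into components along the kernel of the linearized operator and an orthogonal remainder. One kernel element decays only like $|x|^{-2}$. Its coefficient requires a corrected modulation equation, and two correction terms have to be added to the energy.

Here $v$ is not decomposed. Let $D=\partial_t+\chi\partial_1$, where $\chi$ is nondecreasing in $x_1$ and equals $\ell_n$ near the $n$-th soliton. The interactions have size $t^{-4}$, so an energy estimate should give $\|Dv\|_{L^2}\lesssim t^{-3}$. Integration along $D$ then gives $\|v\|_{L^2}\lesssim t^{-2}$, which bounds all the kernel components at once (Lemma \ref{le:L2}). To close the argument, the energy has to be localized around each soliton. This normally costs $t^{-2}\|v\|_{L^2}^2$, which is as large as the energy itself. But $|x|^{-2}$ is not square integrable at infinity, and this reduces the cost by a factor $\log t$ (Lemma \ref{le:kernel}).
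\end{remark}

\begin{remark}
The proof uses only the non-degeneracy of $Q$ and the bounds \eqref{eq:decay}. As in \cite{Y4}, each soliton may therefore have its own profile with these two properties.
\end{remark}

The construction of multi-solitons by uniform backward estimates and compactness goes back to Merle \cite{Me} and Martel \cite{Ma}. C\^ote--Martel--Merle \cite{CMM} added the topological argument for unstable directions. The exponential modes of a boosted soliton were used for the Klein--Gordon equation by C\^ote--Mu\~noz \cite{CMu}, and for excited states by C\^ote--Martel \cite{CMa}. For the energy-critical wave equation in dimension 5, Martel--Merle \cite{MM} treated ground states with collinear speeds and Yuan \cite{Y5} treated excited states. Arbitrary speeds were later reached for ground states in \cite{MM2}. See also Kadar \cite{Ka} for dimension 3, and Gu--Jendrej--Zhao \cite{GJZ} for bubbles concentrating at fixed points in dimension 4. We know of no proof of Theorem \ref{th:main} other than the one in \cite{Y4}.

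We keep the general scheme of these works. The cut-off $\chi$ and the energy-momentum functional come from \cite{MM}. The choice of $Q$ as a Kelvin transform centered at a zero, and the cancellation \eqref{eq:cancel}, come from \cite{Y4,Y5}. Lemma \ref{le:coer} is a version of the coercivity results of \cite{CMa,Y5}, and we include a proof. Logarithmic gains due to the tail $|x|^{-2}$ appear in modulation equations in \cite{HR,Y4}. Our contribution is to replace the modulation analysis by Lemma \ref{le:kernel}(ii), Lemma \ref{le:L2} and Lemma \ref{le:K}. We use no result of \cite{Y4}. Besides classical elliptic theory and the local Cauchy theory, the only input is the existence of a non-degenerate sign-changing state \cite{MW}.

Section \ref{S:2} deals with a single soliton. Section \ref{S:3} estimates the interactions and derives the equations for the remainder. Section \ref{S:4} contains the energy estimate and the proof of Theorem \ref{th:main}.

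\subsection{Notation}
We write $(\cdot,\cdot)$ for the $L^2$ product, $\|\cdot\|_p$ for the $L^p$ norm, $\bar\nabla$ for the gradient in $\bar x$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We set $X=H^1\times L^2$. For a function $v(t,x)$, we put $v_t=\partial_tv$, $v_1=\partial_1v$ and $\vec v=(v,v_t)$. The Sobolev and Hardy inequalities $\|f\|_4+\|f/|x|\|_2\lesssim\|\nabla f\|_2$ are used freely. Unless stated otherwise, the positive constants $c$, $C$ and those implicit in $\lesssim$ depend only on $Q$, $N$ and the speeds.

\section{Preliminaries}\label{S:2}

\subsection{The excited state and its kernel}
We recall the classical conformal picture; see also \cite[Section 3]{DKM}. Stereographic projection, with the weight $2(1+|y|^2)^{-1}$, identifies $\dot H^1(\RR^4)$ with $H^1(\Sph^4)$. It turns the stationary equation into $-\Delta_{\Sph^4}q+2q=q^3$. The $H^1$ solutions of this equation and of its linearization are smooth \cite{Tr}. Back on $\RR^4$, this says that if $f$ is a stationary state, or lies in the kernel of the linearized operator at such a state, then both $f$ and its Kelvin transform
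\[
\Kel f(y)=|y|^{-2}f(y/|y|^2)
\]
are smooth on $\RR^4$.

Translations, dilations, orthogonal maps and $\Kel$ generate the conformal group of $\Sph^4$. This group acts smoothly on $C^\infty(\Sph^4)$ and preserves $\Sigma$. The span of \eqref{eq:gen} consists of the derivatives of $q$ along its one-parameter subgroups. In particular, the group preserves non-degeneracy.

\begin{theorem}[Musso--Wei \cite{MW}]\label{th:MW}
The set $\Sigma$ contains a sign-changing non-degenerate state.
\end{theorem}

\begin{lemma}[Choice of $Q$]
There is a sign-changing non-degenerate $Q\in\Sigma$ such that
\begin{equation}\label{eq:decay}
|Q(y)|\lesssim\langle\bar y\rangle\langle y\rangle^{-4}\le\langle y\rangle^{-3},\qquad|\nabla Q(y)|\lesssim\langle y\rangle^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
The state $q$ of Theorem \ref{th:MW} has a zero. After a translation and a rotation, $q(0)=\partial_1q(0)=0$, so that $|q(w)|\lesssim|\bar w|+|w|^2$ for $|w|\le1$. Then $Q=\Kel q$ is smooth and satisfies \eqref{eq:decay}.
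\end{proof}

We fix this $Q$. It lies in $H^2$, because $Q$ and $\Delta Q=-Q^3$ lie in $L^2$. Let $\cL=-\Delta-3Q^2$, let $\cZ$ be its kernel in $\dot H^1$, and set
\[
d(f)=\min_{\phi\in\cZ}\|\nabla(f-\phi)\|_2.
\]
The next lemma contains all that we need to know about $\cZ$.

\begin{lemma}\label{le:kernel}
There is $r_0>1$ such that, for all $f\in H^1$ and $r\ge r_0$,
\begin{align*}
\mathrm{(i)}&\qquad\Big|\int Qf^3\Big|\lesssim d(f)\|\nabla f\|_2^2,\\
\mathrm{(ii)}&\qquad\int_{|y|>r}\frac{f^2}{|y|^2}\lesssim d(f)^2+\frac{\|f\|_2^2}{r^2\log r}.
\end{align*}
\end{lemma}

\begin{proof}
Write $f=\phi+w$, where $\phi$ is the $\dot H^1$-orthogonal projection of $f$ on $\cZ$. Thus $\|\nabla w\|_2=d(f)$ and $\|\nabla\phi\|_2\le\|\nabla f\|_2$.

Proof of (i). By non-degeneracy, there is a curve $s\mapsto Q^s\in\Sigma$, smooth with values in $\dot H^1$, with $Q^0=Q$ and $\partial_sQ^s|_{s=0}=\phi$. Differentiating $-\Delta Q^s=(Q^s)^3$ twice gives $\cL(\partial_s^2Q^s|_{s=0})=6Q\phi^2$. Pairing with $\phi$, we get
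\begin{equation}\label{eq:cancel}
\int Q\phi^3=0.
\end{equation}
Hence $|\int Qf^3|=|\int Q(f^3-\phi^3)|\lesssim\|w\|_4(\|f\|_4+\|\phi\|_4)^2$, which gives (i).

Proof of (ii). Let $a=\Kel\phi(0)$ and $m=\int_{|y|<r}\phi^2$. The space $\cZ$ has finite dimension and its Kelvin transform consists of smooth functions. Therefore, for $r_0$ large and $r\ge r_0$,
\[
\|\nabla\phi\|_2^2\lesssim m,\qquad\text{and}\qquad\big|\phi(y)-a|y|^{-2}\big|\lesssim m^{1/2}|y|^{-3}\quad\text{for }|y|\ge1.
\]
Integrating $a^2|y|^{-4}\lesssim\phi^2+m|y|^{-6}$ over $1<|y|<r$ gives $a^2\log r\lesssim m$. It follows that
\[
\int_{|y|>r}\frac{\phi^2}{|y|^2}\lesssim\frac{a^2}{r^2}+\frac m{r^4}\lesssim\frac m{r^2\log r}.
\]
By Hardy's inequality, $\int w^2/|y|^2\lesssim d(f)^2$. Thus also
\[
m\le2\|f\|_2^2+2\int_{|y|<r}w^2\lesssim\|f\|_2^2+r^2d(f)^2,
\]
and (ii) follows.
\end{proof}

\subsection{Spectral theory}
For $\vec f=(f,p)$ and $\vec f'=(f',p')$ in $\cH$, set
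\[
\cB(\vec f,\vec f')=\int\big(\nabla f\cdot\nabla f'-3Q^2ff'+pp'\big).
\]
The null space of $\cB$ is $\cZ\times\{0\}$. Since $f\mapsto Qf$ is compact from $\dot H^1$ to $L^2$, the form $\cB$ is a compact perturbation of the scalar product of $\cH$. In particular, the negative spectrum of $\cL$ on $L^2$ consists of finitely many eigenvalues $-\lambda_1^2,\dots,-\lambda_J^2$, with $\lambda_j>0$ and orthonormal eigenfunctions $Y_1,\dots,Y_J$. We have $J\ge1$ because $(\cL Q,Q)<0$. By the spectral theorem and density,
\begin{equation}\label{eq:index}
\cB(\vec f,\vec f)\ge0\quad\text{if }\vec f\in\cH\text{ and }(f,Y_1)=\dots=(f,Y_J)=0.
\end{equation}
For every $\lambda<\lambda_j$, the function $Y_j$ and its derivatives are $O(e^{-\lambda|y|})$; see \cite{Ag}.

Fix $\ell\in(-1,1)$, let $\beta=\sqrt{1-\ell^2}$ and $b=\ell/\beta$, and define
\[
\kappa_j^\pm=\pm\beta\lambda_j,\qquad\Upsilon_j^\pm=e^{\mp\ell\lambda_jy_1}Y_j,\qquad\vU_j^\pm=(\Upsilon_j^\pm,\kappa_j^\pm\Upsilon_j^\pm).
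\]
Since $|\ell|<1$, the functions $\Upsilon_j^\pm$ and their derivatives decay exponentially. For each pair $(\kappa,\Upsilon)=(\kappa_j^\pm,\Upsilon_j^\pm)$, the equation $\cL Y_j=-\lambda_j^2Y_j$ becomes
\begin{equation}\label{eq:Ups}
\cL\Upsilon=2b\kappa\,\partial_1\Upsilon-\kappa^2\Upsilon.
\end{equation}
We set
\[
z_{j,\ell}^\pm(\vec f)=\cB(\vec f,\vU_j^\pm)=(f,\cL\Upsilon_j^\pm)+\kappa_j^\pm(p,\Upsilon_j^\pm),
\]
and we denote by $z_\ell(\vec f)\in\RR^{2J}$ the vector of all these numbers.

\begin{lemma}[Coercivity for one soliton]\label{le:coer}
The linear forms $z_{1,\ell}^+,\dots,z_{J,\ell}^+$ are linearly independent. Moreover, for all $\vec f=(f,p)\in\cH$,
\begin{equation}\label{eq:coer}
\cB(\vec f,\vec f)\ge c\big(d(f)^2+\|p\|_2^2\big)-C|z_\ell(\vec f)|^2,
\end{equation}
where $c$ and $C$ depend on $\ell$.
\end{lemma}

\begin{proof}
For two of the pairs $(\kappa,\Upsilon)$ and $(\kappa',\Upsilon')$, identity \eqref{eq:Ups} gives
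\[
\cB(\vU,\vU')=\kappa\big[2b(\partial_1\Upsilon,\Upsilon')+(\kappa'-\kappa)(\Upsilon,\Upsilon')\big].
\]
The left side is symmetric in the two pairs and the bracket is antisymmetric. So $\cB(\vU,\vU')=0$ unless $\kappa'=-\kappa$. When $\lambda_j=\lambda_k$, the same formula gives
\[
\cB(\vU_j^+,\vU_k^-)=2\ell\lambda_j(\partial_1Y_j,Y_k)-2\lambda_j^2\delta_{jk},
\]
and the first term is antisymmetric in $(j,k)$. Hence, for $\alpha\in\RR^J$, the vectors $\vU_\alpha^\pm=\sum_j\alpha_j\vU_j^\pm$ satisfy
\[
\cB(\vU_\alpha^+,\vU_\alpha^+)=\cB(\vU_\alpha^-,\vU_\alpha^-)=0,\qquad\cB(\vU_\alpha^+,\vU_\alpha^-)=-2\sum_j\lambda_j^2\alpha_j^2.
\]
This proves the independence. It also shows that $\cB$ is negative definite on the $J$-dimensional space $E=\{\vU_\alpha^++\vU_\alpha^-:\alpha\in\RR^J\}$.

Let $E^\perp$ be the $\cB$-orthogonal complement of $E$, so that $\cH=E\oplus E^\perp$. By \eqref{eq:index}, $\cB$ is not negative definite on any space of dimension $J+1$. Therefore $\cB\ge0$ on $E^\perp$. The restriction of $\cB$ to $E^\perp$ is again a compact perturbation of the scalar product, and its null space is $\cZ\times\{0\}$. So it is coercive modulo $\cZ\times\{0\}$, which is \eqref{eq:coer} for $\vec f\in E^\perp$. The general case follows, since the component of $\vec f$ in $E$ has norm $\lesssim|z_\ell(\vec f)|$.
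\end{proof}

\section{Dynamics near the sum of the solitons}\label{S:3}

From now on $t\ge T_0$, where $T_0$ is large. No constant depends on $T_0$. Let
\[
\bar\ell=\max_n|\ell_n|,\qquad\delta=\tfrac16\min\{1-\bar\ell,\ \ell_2-\ell_1,\dots,\ell_N-\ell_{N-1}\},\qquad\beta_n=\sqrt{1-\ell_n^2},
\]
and
\[
y_n=\Big(\frac{x_1-\ell_nt}{\beta_n},\bar x\Big),\qquad B_n=\{x:|y_n|<\delta t\},\qquad\Omega=\RR^4\setminus\bigcup_nB_n.
\]
The sets $B_n$ are disjoint, and $Q_n=\tau_nQ(y_n)$.

Let $h:\RR\to\RR$ be the continuous function that equals $\ell_n$ on $[\ell_n-\delta,\ell_n+\delta]$, is affine between consecutive such intervals, and is constant on the two remaining half-lines. Then $|h|\le\bar\ell$ and $0\le h'\le\frac32$. Moreover, $|h(s)-s|\le\delta$ wherever $h'(s)\ne0$. Since $p^2+2h(s)pq+q^2\ge(1-\bar\ell)(p^2+q^2)$, the choice of $\delta$ gives
\begin{equation}\label{eq:h}
h'(s)\,(p^2+2spq+q^2)\le2\,(p^2+2h(s)pq+q^2)\qquad\text{for all }p,q\in\RR.
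\end{equation}
We define
\[
\chi(t,x)=h(x_1/t),\qquad D=\partial_t+\chi\partial_1.
\]
Note that $\chi=\ell_n$ on $B_n$.

\subsection{Nonlinear interactions}
Each $Q_n$ solves \eqref{eq:wave}. The error made by their sum is $G=R^3-\sum_nQ_n^3$.

\begin{lemma}\label{le:G}
We have $\|G\|_2+\|DR\|_\infty\lesssim t^{-4}$.
\end{lemma}

\begin{proof}
We have $|G|\lesssim\sum_{n\ne m}Q_n^2|Q_m|$. For $n\ne m$, let $\mu$ be the smaller of $\langle y_n\rangle$ and $\langle y_m\rangle$. The larger one is at least $\delta t$, and $\langle\bar x\rangle\le\mu$. By \eqref{eq:decay},
\[
Q_n^2|Q_m|\lesssim\langle\bar x\rangle^3\langle y_n\rangle^{-8}\langle y_m\rangle^{-4}\lesssim t^{-4}\mu^{-5}\le t^{-4}\big(\langle y_n\rangle^{-5}+\langle y_m\rangle^{-5}\big),
\]
which gives the bound on $G$. Next, $DQ_n=(\chi-\ell_n)\partial_1Q_n$ vanishes on $B_n$, and it is $O(t^{-4})$ elsewhere by \eqref{eq:decay}.
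\end{proof}

\subsection{The remainder}\label{SS:rem}
Let $u$ be a solution of \eqref{eq:wave} with $\vec u\in C([T,S];H^2\times H^1)$, where $T\ge T_0$. This regularity justifies all the computations below. The remainder $v=u-R$ satisfies
\begin{equation}\label{eq:v}
v_{tt}-\Delta v=F_v+G,\qquad F=\tfrac32R^2v^2+Rv^3+\tfrac14v^4.
\end{equation}
Here $F_v=3R^2v+3Rv^2+v^3$ and $F_R=3Rv^2+v^3$ denote the partial derivatives of the polynomial $F$. We assume that
\begin{equation}\label{eq:small}
\|\vec v(t)\|_X\le t^{-7/4}\qquad\text{on }[T,S].
\end{equation}

\begin{lemma}[Transport estimate]\label{le:L2}
For $t\in[T,S]$,
\[
\|v(t)\|_2\le\|v(S)\|_2+\int_t^S\|Dv(s)\|_2\,\dd s.
\]
\end{lemma}

\begin{proof}
Since $\partial_1\chi\ge0$, we have
\[
\frac{\dd}{\dd t}\|v\|_2^2=2(v,Dv)+\int(\partial_1\chi)v^2\ge-2\|v\|_2\|Dv\|_2.\qedhere
\]
\end{proof}

Let $V_n$ be $v$ written in the frame of the $n$-th soliton, that is, $V_n(t,y_n)=v(t,x)$. Then $P_n=\partial_tV_n$ is $v_t+\ell_nv_1$ in the same frame. We set
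\[
z_{n,j}^\pm(t)=z_{j,\ell_n}^\pm\big(V_n(t),P_n(t)\big),\qquad z^\pm=(z_{n,j}^\pm)_{n,j}\in\RR^{NJ},\qquad z=(z^+,z^-).
\]

\begin{lemma}[Exponential modes]\label{le:z}
For all $n$ and $j$,
\[
|\dot z_{n,j}^\pm\pm\beta_n\lambda_jz_{n,j}^\pm|\lesssim t^{-7/2}.
\]
\end{lemma}

\begin{proof}
We drop the indices. In the variables $(t,y_n)$, equation \eqref{eq:v} reads
\[
\partial_tV=P,\qquad\partial_tP=2b\,\partial_1P-\cL V+g,
\]
where $b=\ell_n/\beta_n$ and $g=G+3(R^2-Q_n^2)v+3Rv^2+v^3$. For $z=(V,\cL\Upsilon)+\kappa(P,\Upsilon)$, identity \eqref{eq:Ups} gives
\[
\dot z=(P,\cL\Upsilon-2b\kappa\,\partial_1\Upsilon)-\kappa(V,\cL\Upsilon)+\kappa(g,\Upsilon)=-\kappa z+\kappa(g,\Upsilon).
\]
On $B_n$ we have $|R^2-Q_n^2|\lesssim t^{-3}$, and outside $B_n$ the function $\Upsilon$ is exponentially small. By Lemma \ref{le:G} and \eqref{eq:small},
\[
|(g,\Upsilon)|\lesssim t^{-4}+t^{-3}\|v\|_2+\|v\|_2^2+\|v\|_3^3\lesssim t^{-7/2}.\qedhere
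\]
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{S:4}

The solution is obtained as a limit of solutions defined on bounded time intervals.

\begin{proposition}[Uniform estimates]\label{pr:uni}
There exist $T_0$ and $C$ such that, for every $S>T_0$, equation \eqref{eq:wave} has a solution $u$ on $[T_0,S]$ with
\[
\|\vec u(t)-\vec R(t)\|_X\le Ct^{-2}\le t^{-7/4}\qquad\text{for all }t\in[T_0,S].
\]
\end{proposition}

We prove the proposition in \S\S\ref{SS:boot}--\ref{SS:end} and pass to the limit in \S\ref{SS:limit}.

\subsection{Bootstrap setting}\label{SS:boot}
We first recall the local Cauchy theory (see \cite{KM}). It follows by contraction from the Strichartz estimate \cite{GV}
\[
\|w\|_{L^3L^6}+\|\vec w\|_{L^\infty\cH}\lesssim\|\vec w(t_0)\|_{\cH}+\|w_{tt}-\Delta w\|_{L^1L^2}.
\]
There is $\eta>0$ with the following property. If the free wave with data $\vec u(t_0)\in\cH$ has norm at most $\eta$ in $L^3(I;L^6)$, for an interval $I\ni t_0$, then \eqref{eq:wave} has a unique solution on $I$ with these data, and $\|u\|_{L^3(I;L^6)}\le2\eta$. Solutions depend continuously on their data, in $\cH$ and in $X$, and $H^2\times H^1$ regularity is preserved.

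The free wave with data $\vec R(t_0)$ at time $t_0$ is a sum of translates of $N$ fixed free waves. Hence there is $\sigma>0$ such that, for $T_0$ large and $t_0\ge T_0$,
\begin{equation}\label{eq:lwp}
\|\vec u(t_0)-\vec R(t_0)\|_X\le t_0^{-7/4}\quad\Longrightarrow\quad
\begin{cases}u\text{ exists on }I=[t_0-\sigma,t_0+\sigma],\\ \|u\|_{L^3(I;L^6)}\le2\eta.\end{cases}
\end{equation}

Next we choose the data at time $S$. By definition, $z_{n,j}^+(S)$ is the $L^2\times L^2$ product of $\vec v(S)$ with a fixed pair of Schwartz functions, translated by $\ell_nS$ in $x_1$. For each $n$, these $J$ pairs are linearly independent by Lemma \ref{le:coer}. So the Gram matrix of all $NJ$ translated pairs converges to an invertible block-diagonal matrix as $S\to\infty$. Consequently, for $S>T_0$ and $\xi\in\RR^{NJ}$ with $|\xi|\le S^{-3}$, there is a combination $\vec v(S)$ of these pairs, linear in $\xi$, such that
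\begin{equation}\label{eq:data}
z^+(S)=\xi,\qquad\|\vec v(S)\|_X\lesssim S^{-3}.
\end{equation}

Let $u_\xi$ be the solution with data $\vec R(S)+\vec v(S)\in H^2\times H^1$ at time $S$. Let $T^*=T^*(\xi)$ be the infimum of the times $T\in[T_0,S]$ such that $u_\xi$ exists on $[T,S]$ and satisfies there
\begin{equation}\label{eq:boot}
\|\vec v(t)\|_X\le t^{-7/4},\qquad|z^+(t)|\le t^{-3}.
\end{equation}
By \eqref{eq:lwp}, $u_\xi$ exists slightly before $T^*$, and \eqref{eq:boot} holds on $[T^*,S]$. The results of \S\ref{SS:rem} apply on this interval, on which we now work. No constant depends on $S$ or $\xi$.

\subsection{Energy functional}
Write $|\nabla f|_\chi^2=(1-\chi^2)(\partial_1f)^2+|\bar\nabla f|^2$. This is comparable to $|\nabla f|^2$ everywhere, and it equals $|\nabla_{y_n}f|^2$ on $B_n$. We define
\[
\rho=v_t^2+|\nabla v|^2+2\chi v_tv_1=(Dv)^2+|\nabla v|_\chi^2,
\]
\[
\cK=\int(\rho-2F)\,\dd x,\qquad\cN=\int_\Omega\rho\,\dd x.
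\]

\begin{lemma}[Variation of $\cK$]\label{le:dK}
We have
\[
-\dot\cK\le\frac2t\,\cN+Ct^{-4}\|Dv\|_2+Ct^{-7}.
\]
\end{lemma}

\begin{proof}
From \eqref{eq:v} and integration by parts,
\begin{align*}
\frac{\dd}{\dd t}\int(v_t^2+|\nabla v|^2-2F)&=2\int(Gv_t-F_R\,\partial_tR),\\
\frac{\dd}{\dd t}\int2\chi v_tv_1&=2\int\chi(Gv_1-F_R\,\partial_1R)+2\int(\partial_t\chi)v_tv_1\\
&\quad-\int(\partial_1\chi)\big(v_t^2+v_1^2-|\bar\nabla v|^2+2F\big).
\end{align*}
With $s=x_1/t$, we have $\partial_1\chi=h'(s)/t$ and $\partial_t\chi=-sh'(s)/t$. Both vanish outside $\Omega$. Therefore
\[
-\dot\cK=\frac1t\int_\Omega h'(s)\big(v_t^2+2sv_tv_1+v_1^2-|\bar\nabla v|^2+2F\big)-2(G,Dv)+2(F_R,DR).
\]
By \eqref{eq:h}, the terms of the integral other than $2F$ contribute at most $2\cN/t$. Since $|F|\lesssim R^2v^2+v^4$ and $|R|\lesssim t^{-3}$ on $\Omega$, the bound \eqref{eq:small} gives $\int_\Omega|F|\lesssim t^{-7}$. Finally, by Lemma \ref{le:G} and \eqref{eq:small},
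\[
|(G,Dv)|\lesssim t^{-4}\|Dv\|_2,\qquad|(F_R,DR)|\lesssim t^{-4}\big(\|v\|_2^2+\|v\|_3^3\big)\lesssim t^{-7}.\qedhere
\]
\end{proof}

\begin{lemma}[Lower bound on $\cK$]\label{le:K}
We have
\[
\frac12\,\cN+c\|Dv\|_2^2\le\cK+C\Big(\frac{\|v\|_2^2}{t^2\log t}+|z|^2+t^{-6}\Big).
\]
\end{lemma}

\begin{proof}
We use the IMS localization formula \cite[Section 3.1]{CFKS} with logarithmic cut-offs. Let $\varepsilon\in(0,1)$ be a constant to be fixed, and let $r=\delta te^{-\pi/(2\varepsilon)}$. Define a Lipschitz function $\theta$ with values in $[0,\pi/2]$ by
\[
\theta=\varepsilon\log^+(|y_n|/r)\quad\text{on }B_n,\qquad\theta=\pi/2\quad\text{on }\Omega.
\]
Then $|\nabla\theta|_\chi=\varepsilon/|y_n|$ on $A_n=\{r<|y_n|<\delta t\}$, and $\nabla\theta=0$ outside these sets. Let $\zeta_0=\sin\theta$ and $\zeta_n=\mathbf 1_{B_n}\cos\theta$ for $n\ge1$, so that $\sum_{n=0}^N\zeta_n^2=1$. Set
\[
f_n=\zeta_nv,\qquad p_n=\zeta_nDv,\qquad\cN_0=\int\big(p_0^2+|\nabla f_0|_\chi^2\big)\ge\cN.
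\]

\emph{Step 1. Localization.} Almost everywhere, we have
\[
\rho=\sum_{n=0}^N\big(p_n^2+|\nabla f_n|_\chi^2\big)-\varepsilon^2\sum_{n=1}^N\mathbf 1_{A_n}\frac{f_0^2+f_n^2}{|y_n|^2}.
\]
By Hardy's inequality, $\int f_0^2/|y_n|^2\lesssim\cN_0$.

We turn to the potential term. For $n\ge1$ we have $\zeta_n=1$ where $|y_n|\le r$. So $R-\sum_{n\ge1}\zeta_n^kQ_n$ is $O(r^{-3})$ in $L^\infty$ for $k=1$ and $k=3$. Since $\zeta_1,\dots,\zeta_N$ have disjoint supports, \eqref{eq:small} gives
\[
\Big|\int2F-\sum_{n=1}^N\int\big(3Q_n^2f_n^2+2Q_nf_n^3\big)\Big|\lesssim r^{-3}\big(\|v\|_2^2+\|v\|_3^3\big)+\|v\|_4^4\le C_\varepsilon t^{-13/2}.
\]

For $n\ge1$, we now regard $\vec f_n=(f_n,p_n)$ as a function of $y=y_n$. As $\dd x=\beta_n\,\dd y$, we have shown that
\begin{equation}\label{eq:split}
\cK\ge(1-C\varepsilon^2)\cN_0+\sum_{n=1}^N\beta_n\cK_n-C_\varepsilon t^{-13/2},
\end{equation}
where
\[
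\cK_n=\cB(\vec f_n,\vec f_n)-2\tau_n\int Qf_n^3\,\dd y-\varepsilon^2\int_{|y|>r}\frac{f_n^2}{|y|^2}\,\dd y.
\]

\emph{Step 2. Estimate of $\cK_n$.} By Lemmas \ref{le:kernel} and \ref{le:coer},
\[
\cK_n\ge(c-C\varepsilon^2)d(f_n)^2+c\|p_n\|_2^2-C\Big(|z_{\ell_n}(\vec f_n)|^2+d(f_n)\|\nabla f_n\|_2^2+\frac{\|f_n\|_2^2}{r^2\log r}\Big).
\]
The constants $c$ and $C$, here and in \eqref{eq:split}, do not depend on $\varepsilon$. We fix $\varepsilon$ so that $C\varepsilon^2\le\min(c/2,1/4)$. From now on $r$ is a fixed multiple of $t$.

Since $\|\nabla f_n\|_2\lesssim\|v\|_{H^1}\le t^{-7/4}$, we have
\[
Cd(f_n)\|\nabla f_n\|_2^2\le\frac c2\,d(f_n)^2+O(t^{-7}).
\]
Moreover, $\vec f_n=(V_n,P_n)$ on $\{|y|<r\}$, and the functions $\Upsilon_j^\pm$ decay exponentially. Hence $|z_{\ell_n}(\vec f_n)|\le|z|+O(e^{-ct})$. It follows that
\[
\cK_n\ge c\|p_n\|_2^2-C\Big(\frac{\|v\|_2^2}{t^2\log t}+|z|^2+t^{-7}\Big).
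\]
We insert this in \eqref{eq:split}, and we conclude by using $\frac34\cN_0\ge\frac12\cN+\frac14\|p_0\|_2^2$ and $\sum_{n=0}^Np_n^2=(Dv)^2$.
\end{proof}

\subsection{End of the proof of Proposition \ref{pr:uni}}\label{SS:end}

\begin{proof}[Proof of Proposition \ref{pr:uni}]
\textbf{Step 1.} The stable modes. Integrating the equation for $z^-$ in Lemma \ref{le:z} backwards from $S$ gives $|z^-(t)|\le|z^-(S)|+Ct^{-7/2}$. By \eqref{eq:data} and \eqref{eq:boot}, we get $|z(t)|\lesssim t^{-3}$ on $[T^*,S]$.

\smallskip
\textbf{Step 2.} The remainder. Set
\[
M=1+\max_{t\in[T^*,S]}t^3\|Dv(t)\|_2,\qquad\Gamma=M+\frac{M^2}{\log T_0}.
\]
Lemma \ref{le:L2} and \eqref{eq:data} give $\|v(t)\|_2\lesssim Mt^{-2}$. So Lemma \ref{le:K} becomes
\begin{equation}\label{eq:lower}
\tfrac12\cN+c\|Dv\|_2^2\le\cK+C\Gamma t^{-6}.
\end{equation}
Together with Lemma \ref{le:dK}, this gives $-\dot\cK\le4t^{-1}\cK+C\Gamma t^{-7}$, that is,
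\[
-\frac{\dd}{\dd t}(t^4\cK)\le C\Gamma t^{-3}.
\]
We integrate over $[t,S]$. Since $|\cK(S)|\lesssim S^{-6}$ by \eqref{eq:data}, we obtain $\cK(t)\le C\Gamma t^{-6}$. Returning to \eqref{eq:lower}, we find
\[
M^2\le C\Big(M+\frac{M^2}{\log T_0}\Big).
\]
For $T_0$ large, this implies $M\lesssim1$. Hence $\|v\|_2\lesssim t^{-2}$ and $\cK\le Ct^{-6}$. Using $\int\rho=\cK+2\int F$ and \eqref{eq:small}, we conclude that
\begin{equation}\label{eq:improved}
\|\vec v(t)\|_X^2\lesssim\int\rho+\|v\|_2^2\lesssim t^{-6}+\|v\|_2^2+\|v\|_4^4\lesssim t^{-4}.
\end{equation}
For $T_0$ large, the first inequality in \eqref{eq:boot} is therefore strict on $[T^*,S]$.

\smallskip
\textbf{Step 3.} The unstable modes. By \eqref{eq:improved}, it remains to find $\xi$ with $T^*(\xi)=T_0$. Suppose that $T^*(\xi)>T_0$ whenever $|\xi|\le S^{-3}$, and let $\mathcal A(t)=t^6|z^+(t)|^2$. By Step 2, $\mathcal A(T^*)=1$. At any time of $[T^*,S]$ where $\mathcal A=1$, Lemma \ref{le:z} gives
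\[
\dot{\mathcal A}\le6t^{-1}-2\min_{n,j}\beta_n\lambda_j+Ct^{-1/2}<0.
\]
Thus $\mathcal A<1$ on $(T^*,S]$, and $\mathcal A>1$ just before $T^*$. In particular, $T^*=S$ when $|\xi|=S^{-3}$. By continuous dependence on the data, it also follows that $T^*$ is continuous in $\xi$. The map
\[
\xi\mapsto(T^*/S)^3\,z^+(T^*)
\]
is then a continuous retraction of the closed ball $\{|\xi|\le S^{-3}\}$ onto its boundary. This contradicts Brouwer's theorem.
\end{proof}

\subsection{Passage to the limit}\label{SS:limit}

\begin{proof}[Proof of Theorem \ref{th:main}]
For each integer $k>T_0$, let $u_k$ be the solution given by Proposition \ref{pr:uni} with $S=k$. Let $I\subset[T_0,\infty)$ be a compact interval. For $k$ large, $\vec u_k$ is bounded in $L^\infty(I;X)$, and $u_k$ is bounded in $L^3(I;L^6)$ by \eqref{eq:lwp}. By Rellich's theorem and a diagonal argument, a subsequence converges to a function $u$ almost everywhere, and weakly-$*$ in both spaces for every $I$.

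The functions $u_k^3$ are bounded in $L^{4/3}(I\times\RR^4)$ and converge almost everywhere to $u^3$. So $u$ solves \eqref{eq:wave} in the sense of distributions. We have $\vec u\in L^\infty(I;X)$ and $u^3\in L^1(I;L^2)$. By existence and uniqueness for the linear wave equation, $\vec u$ belongs to $C([T_0,\infty);X)$ and satisfies Duhamel's formula. Thus $u$ is a solution in the energy space. The bound of Proposition \ref{pr:uni} passes to the weak limit for almost every $t$, and then holds for every $t\ge T_0$ by continuity. This is \eqref{eq:main}.
\end{proof}

\end{document}
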